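# Anisotropy Energy Distributions from the Magnetic Noise of Interacting Nanoparticle Films

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anisotropy energy distribution of a film of two-state nanoparticles is shown to be recoverable from its equilibrium magnetic noise at any strength of dipolar coupling. The extraction uses one static calibration curve and becomes exact for large films and broad distributions. The usual Dutta–Horn formula can remain wrong by a finite amount in the same limit. For weak coupling, explicit error bounds hold at every distribution width and film size.

---

Spontaneous magnetic noise has become a standard probe of thermally activated motion, first with SQUIDs and more recently with spin qubits [1,2]. Woods, Kirtley, Sun and Koch [1] used it to obtain the distribution $D(U)$ of anisotropy energies in self-assembled Co films. For applications, $D(U)$ decides how many particles will lose their magnetization at a given temperature. For basic studies, it is the single-particle property that must be separated from collective behavior.

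The extraction in Ref. [1] rests on the Dutta–Horn formula [3], which needs a distribution broad compared with $k_BT$ and particles that flip independently. Exact and regularized inversions remove the first requirement and can also treat a spread of attempt times [4]. In a coupled film, however, they return the spectrum of collective modes. Interactions have been included through effective barriers [5], perturbation theory [6], mean-field theories and parametric fits [7], and simulation [8]. Closest to the present work is the observation of Luis *et al.* [9] that small Co clusters stay in equilibrium while their larger neighbors block. To our knowledge, no earlier method recovers an unknown $D(U)$ from an interacting film with a proved error.

We prove that the noise power above a given frequency is governed by an equilibrium quantity: the flux variance of a film in which a random fraction of the particles is held fixed. Inverting this quantity gives the cumulative distribution of anisotropy energies. No decay of correlations is assumed, so the result applies also at and below any ordering temperature. We then obtain explicit errors for weak coupling, and a closed formula that needs only the total noise power as calibration.

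The film consists of moments $s_i=\pm1$ along arbitrary fixed easy axes. The plane is divided into square cells holding at most $n$ particles each, and distances between cells are measured in the maximum norm. At temperature $T$ the equilibrium weight is $\exp(\sum_{i<j}J_{ij}s_is_j)$, with $J$ symmetric and $J_{ii}=0$. We assume that $\sum_j|J_{ij}|\le\alpha$, and that particles farther than $\ell$ from $i$ contribute at most $\alpha_\ell$ to this sum, where $\alpha_\ell\to0$. Dipolar coupling in a film gives $\alpha_\ell=O(1/\ell)$. With $h_i=\sum_jJ_{ij}s_j$ and $m_i=\tanh h_i$, particle $i$ flips at the rate

$$
\frac{w_i\,(1-s_im_i)}{2\tau_i},\qquad \tau_i=\tau_0e^{U_i/k_BT}. \tag{1}
$$

Here $w_i$ is any function independent of $s_i$ with $\kappa^{-1}\le w_i\le\kappa$. Every single-flip rate obeying detailed balance has the form (1), and $w_i$ absorbs bounded barrier shifts and errors in $\tau_0$. The $U_i\ge0$ are drawn independently from $D$. We write $F$ for the cumulative distribution and $\delta=k_BT\sup D$, so that small $\delta$ means a broad distribution.

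The probe records the flux $\Phi=\sum_ia_is_i$. The $a_i$ are arbitrary, and units are chosen so that $\sum_ia_i^2=1$, which is the total noise power without interactions. Thermal averages are written $\langle\cdot\rangle$, with $\langle f,g\rangle=\langle fg\rangle$ and $\|f\|^2=\langle f^2\rangle$. The symbol $\mathbb E$ averages over all other randomness. From the one-sided spectrum $S(\omega)$ we form the power passed by a single-pole high-pass filter,

$$
X(U)=\int_0^\infty\frac{\omega^2S(\omega)}{\omega^2+\lambda^2}\,d\omega,\qquad \lambda=\tau_0^{-1}e^{-U/k_BT}. \tag{2}
$$

For a set $C$ of particles, let $\Pi_Cf$ be $f$ minus its thermal average conditioned on the spins outside $C$. This is an orthogonal projection. For $w_i=1$ the generator of the dynamics is $-\lambda L$, where $L=\sum_i\gamma_i\Pi_i$ and $\gamma_i=e^{(U-U_i)/k_BT}$. The filter passes a fraction $x/(1+x)$ of a mode with decay rate $\lambda x$. Hence

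$$
X=\Big\langle\Phi,\frac{L}{1+L}\Phi\Big\rangle=\min_f\Big\{\|\Phi-f\|^2+\sum_i\gamma_i\|\Pi_if\|^2\Big\}. \tag{3}
$$

For general $w_i$ the last terms become $\gamma_i\langle w_i(\Pi_if)^2\rangle$, so $X(U)$ lies between the $w_i=1$ values at $U\pm k_BT\ln\kappa$. We set $w_i=1$ except where $\kappa$ is mentioned.

Without interactions, $X=\sum_ia_i^2p_i$ with $p_i=\gamma_i/(1+\gamma_i)$. Its mean is the thermally smoothed cumulative distribution

$$
\tilde F(U)=\mathbb E\,p_i=\int\frac{D(U')\,dU'}{1+e^{(U'-U)/k_BT}},\qquad|\tilde F-F|\le\delta\ln2 . \tag{4}
$$

The Dutta–Horn estimate is $D\approx\lambda S(\lambda)/k_BT$. Its integral over $U$ at fixed $T$ is $\int_\lambda^\infty S\,d\omega$, which for any film lies between the values of $X$ at $U\pm k_BT\ln(\pi/2)$ [10]. The usual extraction therefore amounts to identifying $X$ with $F$, up to normalization.

To treat interactions, let the set $C$ of free particles contain each particle independently with probability $p$. The others are pinned in an equilibrium configuration, as in the theory of glasses [11]. Define

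$$
W(p)=\mathbb E\|\Pi_C\Phi\|^2,\qquad W_B(p)=\mathbb E\|\Pi_{C\cap B}\Phi\|^2,\qquad W_R=\frac1{R^2}\sum_BW_B, \tag{5}
$$

where $B$ runs over all $R\times R$ squares of cells. These static variances do not involve $D$, $\tau_0$ or $w_i$. They will be shown to increase strictly with $p$. Let $G_R$ be the inverse of $W_R$, continued by $G_R(x)=1$ for $x>W_R(1)$.

By the large-film limit we mean any sequence of films and probes with common $n,\alpha,\alpha_\ell,\kappa$ and with $\max_i|a_i|\to0$, along which each $G_R$ converges. The last condition can always be met by passing to a subsequence. The main result is the following.

*In the large-film limit, $G_R$ converges uniformly as $R\to\infty$ to a curve $G$. For every $D$ and $U$, with probability tending to one,*

$$
\big|\,G\big(X(U)\big)-F(U)\,\big|\le e(\delta),\qquad e(\delta)\to0\ \text{ as }\ \delta\to0 . \tag{6}
$$

*The function $e$ is the same for all $D$ and $U$, and $\alpha$ and $\kappa$ may be arbitrarily large.*

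Two further results hold for every finite film and every $D$. *If $\alpha<1$, then*

$$
0\le W(\tilde F)-\mathbb EX\le\frac{4\alpha^2}{(1-\alpha)^2}\,k_BT\tilde F'\le\frac{4\alpha^2\delta}{(1-\alpha)^2}. \tag{7}
$$

*At any coupling,*

$$
\frac{d}{\mathbb EX}+\frac\eta d\ \le\ \frac1{\tilde F}\ \le\ \frac1{\mathbb EX}+\theta,\qquad\theta=1-\frac1{\langle\Phi^2\rangle}, \tag{8}
$$

*where $\psi_i=s_i-m_i$, $d=\sum_ia_i^2\|\psi_i\|^2$ and $\eta=-\sum_{i\ne j}a_ia_j\langle\psi_i\psi_j\rangle$.*

In the derivations we allow the $\gamma_i$ to be independent with any common law on a bounded interval $[0,\gamma_*]$. We write $p=\mathbb Ep_i$ and $q_i=1-p_i$. Let $\partial_if$ be half the difference between the values of $f$ at $s_i=+1$ and $s_i=-1$. Then

$$
\Pi_if=\psi_i\,\partial_if,\qquad\langle\psi_i,f\rangle=\langle(1-m_i^2)\,\partial_if\rangle,\qquad|\partial_im_j|\le|J_{ij}| .
$$

We first show that the pinned variance bounds the noise from above. Fix all rates except $\gamma_i$. Put $A=1+\sum_{j\ne i}\gamma_j\Pi_j$, $u=\Pi_iA^{-1}\Phi$ and $Q=\Pi_iA^{-1}\Pi_i$. On the range of $\Pi_i$ we have $0<Q\le1$. The minimizer in Eq. (3) obeys $f=A^{-1}\Phi-\gamma_iA^{-1}\Pi_if$, and $X=\|\Phi\|^2-\langle\Phi,f\rangle$. Therefore

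$$
z(p_i)\equiv(1+\gamma_i)\Pi_if=(q_i+p_iQ)^{-1}u,\qquad X=X|_{p_i=0}+p_i\langle u,z(p_i)\rangle .
$$

It follows that

$$
p_iX|_{p_i=1}+q_iX|_{p_i=0}-X=p_iq_i\,\langle z(1),(1-Q)z(p_i)\rangle\ge0 . \tag{9}
$$

The sign holds because the right side is the expectation, in the vector $u$, of a nonnegative function of $Q$.

The value $p_i=1$ is the monotone limit $\gamma_i\to\infty$, which imposes $\Pi_if=0$ in Eq. (3). Inequalities for $X$ survive such limits. We may thus replace the $p_i$, one at a time, by independent variables equal to 1 with probability $p_i$ and 0 otherwise. No step lowers the mean of $X$. At the end, $f$ must be independent of the spins in $C=\{i:p_i=1\}$, and the minimum is $\|\Pi_C\Phi\|^2$. Averaging over the rates gives

$$
\mathbb EX\le W(p),\qquad\mathbb EX_B\le W_B(p), \tag{10}
$$

where $X_B$ is $X$ with all rates outside $B$ set to zero.

A first lower bound comes from a dual trial function, in the manner of variational bounds for random composites [12]. For $\psi=\sum_ic_i\psi_i$,

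$$
\|\Phi-f\|^2\ge2\langle\Phi-f,\psi\rangle-\|\psi\|^2,\qquad 2c_i\langle f,\psi_i\rangle\le\gamma_i\|\Pi_if\|^2+c_i^2\|\psi_i\|^2/\gamma_i .
$$

Inserting these in Eq. (3) gives

$$
X\ge\sum_i\Big(2a_ic_i-\frac{c_i^2}{p_i}\Big)\|\psi_i\|^2-\sum_{i\ne j}c_ic_j\langle\psi_i\psi_j\rangle .
$$

Take $c_i=xp_ia_i$, omitting terms with $p_i=0$. The mean of the right side is $2xdp-x^2(dp-\eta p^2)$. We have $\mathrm{sech}^2\alpha\le d\le1$ and $d-\eta=\|\sum_ia_i\psi_i\|^2>0$. Also $|\langle\psi_i\psi_j\rangle|\le|J_{ij}|$ for $i\ne j$, so $|\eta|\le\alpha$. Optimizing $x$ yields

$$
\mathbb EX\ge\frac{d^2p}{d-\eta p}\ge cp,\qquad c=\frac{\mathrm{sech}^4\alpha}{1+\alpha}. \tag{11}
$$

This proves the left side of Eq. (8). With Eq. (10) it also gives $W\ge cp$. Let $\Phi_B=\sum_{i\in B}a_is_i$ and $N_B=\sum_{i\in B}a_i^2$. The same argument applied to $\Phi_B$ gives $W_B\ge cN_Bp$. Since $\sum_BN_B=R^2$, we obtain $W_R\ge cp$.

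The slope of $W$ is controlled by an argument familiar from pinning lemmas and stochastic localization [13]. Let $r=\Pi_C\Phi$. Differentiating the law of $C$ gives

$$
pW'=\mathbb E\sum_{i\in C}\big(\|\Pi_C\Phi\|^2-\|\Pi_{C\setminus i}\Phi\|^2\big).
$$

Each term is the squared norm of the projection of $r$ onto functions of $s_i$ and the spins outside $C$. It is therefore at least $\langle r,s_i\rangle^2$. On the other hand, $W=\mathbb E\sum_{i\in C}a_i\langle r,s_i\rangle$. The Cauchy–Schwarz inequality gives $W^2\le p^2W'$, and likewise $W_B^2\le N_Bp^2W_B'$. A second application, to the sum over $B$, gives the same inequality for $W_R$. Thus

$$
W'\ge(W/p)^2\ge c^2,\qquad W_R'\ge(W_R/p)^2\ge c^2 . \tag{12}
$$

In particular $1/W-1/p$ is nonincreasing, so it is at least its value $-\theta$ at $p=1$. With Eq. (10), this proves the right side of Eq. (8). The same reasoning for $W_R$ gives

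$$
\frac x{1+x}\le G_R(x)\le1,\qquad 0\le G_R'(x)\le\min(c^{-2},x^{-2})\le\frac1{cx}. \tag{13}
$$

The inversion is therefore stable, uniformly in film size. Equation (13) also supplies the convergent subsequences mentioned above, and makes any pointwise convergence of the $G_R$ uniform.

We next show that the fast particles actually produce the pinned variance. Lay out $R\times R$ squares periodically, separated by corridors of width $\ell$. Call a particle active if it lies in a square and has $\gamma_i\ge\Gamma$.

The squares still interact across the corridors. To remove this interaction we use the Edwards–Sokal construction [14]. Mark each pair $ij$ in different squares independently with probability $1-e^{-2|J_{ij}|}$, and call the pair open if it is marked and $J_{ij}s_is_j>0$. A pair that is not open has joint weight $e^{-|J_{ij}|}$ whatever its spins. Let $\mathcal G$ specify the open pairs, the spins at their ends, and all inactive spins. Given $\mathcal G$, the squares are independent Ising systems in fixed fields.

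Within one square the interaction energy varies by at most $\alpha nR^2$ in units of $k_BT$. For independent spins, $\mathrm{Var}f\le\sum_i\|\Pi_if\|^2$. Reweighting a measure multiplies the constant in this inequality by at most the ratio of the largest to the smallest weight [15]. Each square therefore obeys it with constant $P=e^{\alpha nR^2}$, and so does the product of the squares.

Now $\|\Pi_if\|^2$ is a mean conditional variance, which further conditioning on $\mathcal G$ can only lower. Equation (3) thus gives

$$
X\ge\mathbb E\min_f\Big\{\mathrm{Var}(\Phi-f|\mathcal G)+\frac\Gamma P\mathrm{Var}(f|\mathcal G)\Big\}=\frac{\sum_B\mathbb E\,\mathrm{Var}(\Phi_B|\mathcal G)}{1+P/\Gamma}.
$$

Here the rates are fixed and the sum runs over the chosen squares.

For each $B$, let $C_B$ be the set of its active particles that belong to no marked pair. The marks and the spins outside $C_B$ determine $\mathcal G$, and the marks are independent of the spins. Hence $\mathbb E\,\mathrm{Var}(\Phi_B|\mathcal G)\ge\mathbb E\|\Pi_{C_B}\Phi\|^2$.

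After averaging over the rates, the particles of $B$ belong to $C_B$ independently, each with probability at least $e^{-2\alpha_\ell}\Pr(\gamma_i\ge\Gamma)$. The norm $\|\Pi_C\Phi\|$ increases with $C$. Averaging also over the $(R+\ell)^2$ translates of the layout, we find

$$
\mathbb EX\ge\frac{W_R\big(e^{-2\alpha_\ell}\Pr(\gamma_i\ge\Gamma)\big)}{(1+\ell/R)^2(1+P/\Gamma)} . \tag{14}
$$

Choose $\ell=\lceil\sqrt R\,\rceil$ and $\Gamma=\Gamma_R\equiv Re^{\alpha nR^2}$. The last bound in Eq. (13) turns this into

$$
G_R(\mathbb EX)\ge\Pr(\gamma_i\ge\Gamma_R)-\Delta_R,\qquad\Delta_R=2\alpha_\ell+\frac{2\ell+1}{cR}\to0 . \tag{15}
$$

To match Eq. (15) from above, we need Eq. (10) with $W_R$ in place of $W$. Static correlations may have infinite range, but influence spreads only a limited distance in a finite time [16]. Let $[\cdot]_i$ denote the unweighted mean over $s_i$. The product rule for $\partial_i$ gives

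$$
\partial_iLf=(\gamma_i+L_i)\,\partial_if-\sum_{j\ne i}\gamma_j(\partial_im_j)[\partial_jf]_i,\qquad L_i=\sum_{j\ne i}\gamma_j\big(s_j-[m_j]_i\big)\partial_j . \tag{16}
$$

Since $-L_i$ is a Markov generator, the maximum principle yields

$$
|\partial_ie^{-tL}s_j|\le H_{ij},\qquad H=e^{t\gamma_*|J|},
$$

where $|J|$ has entries $|J_{ij}|$. A path of $k$ steps covering a distance greater than $\rho$ has a step longer than $\rho/k$. The sum of $H_{ij}$ over all $i$ farther than $\rho$ from $j$ is therefore at most

$$
g(\rho)=\sum_{k\ge1}\frac{(t\gamma_*)^k}{k!}\,k\,\alpha^{k-1}\alpha_{\rho/k},
$$

which tends to zero as $\rho\to\infty$.

Write $X=\int_0^\infty e^{-t}\sum_{ij}a_ia_jM_{ij}(t)\,dt$, with the symmetric matrix

$$
M_{ij}=\langle Ls_i,e^{-tL}s_j\rangle=\gamma_i\langle\psi_i,e^{-tL}s_j\rangle .
$$

Define $M^B$ in the same way from $L_B=\sum_{i\in B}\gamma_i\Pi_i$. It vanishes unless $i,j\in B$. Both matrices are bounded entrywise by $\gamma_*H$.

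Suppose $j$ is farther than $\rho'\ge\rho$ from the outside of $B$. Duhamel's formula gives

$$
|e^{-tL}s_j-e^{-tL_B}s_j|\le2t\gamma_*\sum_{k\notin B}H_{kj}\le2t\gamma_*g(\rho').
$$

Using this for $i$ within $\rho$ of $j$, and the entrywise bound for the other $i$,

$$
\sum_i|M_{ij}-M^B_{ij}|\le2\gamma_*g(\rho)+2t\gamma_*^2\,n(2\rho+1)^2g(\rho').
$$

Of the $R^2$ squares containing $j$, a fraction at most $4\rho'/R$ violates the distance condition. For these the sum is at most $2\gamma_*e^{t\gamma_*\alpha}$.

The norm of a symmetric matrix is at most its largest absolute column sum. Let $R$, then $\rho'$, then $\rho$ tend to infinity. It follows that $M-R^{-2}\sum_BM^B$ tends to zero in norm at each $t$, uniformly over films and rates. The quadratic forms of both $M$ and $R^{-2}\sum_BM^B$ on the vector $(a_i)$ lie in $[0,\gamma_*]$. Dominated convergence in $t$ gives

$$
\Big|X-\frac1{R^2}\sum_BX_B\Big|\le\varepsilon(\gamma_*,R),\qquad\lim_{R\to\infty}\varepsilon(\gamma_*,R)=0 , \tag{17}
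$$

where $\varepsilon$ depends on the film only through $n$, $\alpha$ and $\alpha_\ell$. With Eqs. (10) and (13),

$$
G_R(\mathbb EX)\le p+\varepsilon(\gamma_*,R)/c^2 . \tag{18}
$$

Equation (17) also shows that a single large sample suffices. The block sum is an average over $R^2$ tilings. In each tiling the $X_B$ are independent and lie in $[0,\gamma_*N_B]$, so their sum has variance at most $\gamma_*^2nR^2\max_ia_i^2$. Hence $X-\mathbb EX\to0$ in probability in the large-film limit.

We can now prove Eq. (6). First, for every film and all $x$, $R$, $R'$,

$$
G_{R'}(x)\le G_R(x)+\Delta_R+\varepsilon(\Gamma_R,R')/c^2 . \tag{19}
$$

This is trivial if $G_R(x)+\Delta_R\ge1$. Otherwise choose $v$ with $G_R(x)+\Delta_R<v\le1$, and let $\gamma_i$ equal $\Gamma_R$ with probability $v$ and zero otherwise. Equation (15) forces $\mathbb EX>x$. Equation (18) then gives $G_{R'}(x)\le v+\varepsilon(\Gamma_R,R')/c^2$, and lowering $v$ proves Eq. (19).

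In Eq. (19), take the large-film limit, then $R'\to\infty$, then $R\to\infty$. The result is $\limsup G_R\le\liminf G_R$, so $G$ exists.

Return to the physical rates. For these $\gamma_*=e^{U/k_BT}$, $p=\tilde F(U)$ and

$$
\Pr(\gamma_i\ge\Gamma_R)=F(U-k_BT\ln\Gamma_R)\ge F(U)-\delta\ln\Gamma_R .
$$

Use Eq. (15) at fixed $R$, and Eq. (18) with $R\to\infty$. Every limiting value of $G(\mathbb EX)-F(U)$ then lies between $-\Delta_R-\sup|G-G_R|-\delta\ln\Gamma_R$ and $\delta\ln2$. General $w_i$ add at most $\delta\ln\kappa$ on either side. Since $G$ is Lipschitz and the fluctuations of the $w_i=1$ values of $X$ vanish, Eq. (6) holds with

$$
e(\delta)=2\inf_{R\ge2}\big\{\Delta_R+\sup|G-G_R|+\delta\ln(\kappa\Gamma_R)\big\}. \tag{20}
$$

This tends to zero with $\delta$, which completes the proof.

For Eq. (7) we estimate the right side of Eq. (9). Apply Eq. (16) to $(1+L)f=\Phi$, and let $\beta_i=\sup|(1+\gamma_i)\partial_if-a_i|$. The maximum principle gives $\beta_i\le\sum_j|J_{ij}|(|a_j|+\beta_j)$. For $\alpha<1$, whatever the rates, iteration gives $\beta_i\le b_i$, where

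$$
b=\sum_{k\ge1}|J|^k|a|,\qquad\Big(\sum_ib_i^2\Big)^{1/2}\le\frac{\alpha}{1-\alpha}.
$$

Thus $\|z(p_i)-a_i\psi_i\|\le b_i$ for all $p_i\in[0,1]$. Because $As_i=s_i$, we also have

$$
\langle\psi_i,(1-Q)\psi_i\rangle=\langle m_i,(1-A^{-1})m_i\rangle\le\alpha^2 .
$$

Hence $\|(1-Q)^{1/2}z\|\le\alpha|a_i|+b_i$, and Eq. (9) is at most $p_iq_i(\alpha|a_i|+b_i)^2$. Summing over the replacements and using $\mathbb Ep_iq_i=k_BT\tilde F'\le\delta$ proves Eq. (7). By Eq. (12), the error in the extracted $\tilde F=W^{-1}(\mathbb EX)$ is at most $c^{-2}$ times this bound.

At weak coupling the two sides of Eq. (8) also close on each other. Expanding the norm of $\Phi-\sum_ia_i\psi_i$ gives

$$
\langle\Phi^2\rangle=d+\eta+\Big\|\sum_ia_im_i\Big\|^2 .
$$

For unit rates, apply Eq. (16) to a nonconstant eigenfunction at the particle and configuration where $|\partial_if|$ is largest. This shows that $L$ has spectral gap at least $1-\alpha$. The function $\sum_ia_im_i$ has zero mean, and its derivative $\partial_j$ is bounded by $(|J||a|)_j$. Its squared norm is therefore at most $\alpha^2/(1-\alpha)$. Since $1-d\le\alpha^2$, we get $\theta=\eta+O(\alpha^2)$. Equations (8) and (11) then give

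$$
\tilde F(U)=\frac{\mathbb EX}{1+\theta\,\mathbb EX}\,\big[1+O(\alpha^2)\big], \tag{21}
$$

uniformly in $D$, $U$ and film size. The fraction has the Weiss mean-field form, with $\theta$ fixed by the total noise power. By Eq. (8), it is a lower bound on $\tilde F$ at every coupling.

A film of isolated pairs provides an exact check. Take equal $a_i$ and let $y=\tanh J_{12}$. Linear functions of the spins are closed under $L$, and solving the resulting $2\times2$ system gives

$$
\mathbb EX=\mathbb E\,\frac{(1-y^2)(p_1+p_2+2yp_1p_2)}{2(1-y^2p_1p_2)},\qquad W(p)=(1-y^2)p+y(1+y)p^2 . \tag{22}
$$

Here $d=1-y^2$ and $\eta=yd$, so identical barriers give equality on the left of Eq. (8). Expansion gives $W(\tilde F)-\mathbb EX=y^2\tilde F\,k_BT\tilde F'+O(y^3)$. The order $\alpha^2k_BT\tilde F'$ in Eq. (7) therefore cannot be improved.

The same example shows why the calibration is needed. As $\delta\to0$ the $p_i$ concentrate at 0 and 1, and $\mathbb EX-W(F)\to0$. The normalized Dutta–Horn cumulative distribution then approaches $(1-y)F+yF^2$, whose density is

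$$
D_{\rm app}(U)=\big[1-y+2yF(U)\big]D(U). \tag{23}
$$

For strong ferromagnetic coupling this is the distribution of the larger of two barriers. For strong antiferromagnetic coupling it is that of the smaller. If $D$ is Gaussian with standard deviation $\sigma$, the mean of $D_{\rm app}$ is displaced by $y\sigma/\sqrt\pi$. The relative distortion is set by the ratio of the coupling energy to $k_BT$. It persists when that energy is negligible compared with $\sigma$, so it cannot be assessed from dipolar shifts of the barriers alone.

This ratio is not small in close-packed Co. With the bulk magnetization $1.4\times10^6$ A/m, the dipolar energy scale of 5 nm particles 9 nm apart is about 83 K, while the noise in Ref. [1] peaks near 55 K. For 3 nm particles 7 nm apart the figures are about 8 K and 20 K.

We do not claim a corrected distribution for those samples. At strong coupling we have no rate for the convergence of $G_R$, so Eq. (6) is an asymptotic statement, although Eqs. (8), (10) and (14) remain explicit. The curve $G$ must be computed from the equilibrium properties of the film at each temperature, and $X$ requires all the noise above the filter frequency. The model assumes equilibrium and single-particle reversal. It also takes the barriers to be independent of moments and positions, apart from the bounded shifts allowed by $w_i$.

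In summary, noise determines the anisotropy energy distribution without the assumption of independent particles. In a large film with a broad distribution, the whole effect of dipolar coupling is contained in one static curve, and $F=G(X)$ replaces the Dutta–Horn relation $F\propto X$. The proofs use only two-state dynamics and summable pair couplings, so they apply equally to other planar arrays of activated fluctuators described by Eq. (1).

---

[1] S. I. Woods, J. R. Kirtley, S. Sun, and R. H. Koch, Phys. Rev. Lett. **87**, 137205 (2001).

[2] S. Mahmud *et al.*, arXiv:2602.13341; J. Cheng, Z. Liu, C. Bao, C. Zu, and S. Chatterjee, arXiv:2612.42343.

[3] P. Dutta, P. Dimon, and P. M. Horn, Phys. Rev. Lett. **43**, 646 (1979); P. Dutta and P. M. Horn, Rev. Mod. Phys. **53**, 497 (1981).

[4] R. M. Fuoss and J. G. Kirkwood, J. Am. Chem. Soc. **63**, 385 (1941); H. Schäfer *et al.*, Phys. Rev. Lett. **76**, 2177 (1996); R. Pelster *et al.*, Phys. Rev. B **57**, 8763 (1998).

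[5] S. Shtrikman and E. P. Wohlfarth, Phys. Lett. A **85**, 467 (1981); J. L. Dormann, L. Bessais, and D. Fiorani, J. Phys. C **21**, 2015 (1988).

[6] P. E. Jönsson and J. L. García-Palacios, Europhys. Lett. **55**, 418 (2001); D. Ledue, R. Patte, F. Vernay, and H. Kachkachi, arXiv:2609.39811.

[7] G. T. Landi *et al.*, arXiv:1604.02978; J. A. Nava Aquino and R. de Sousa, arXiv:2207.10033.

[8] Ò. Iglesias and A. Labarta, Phys. Rev. B **70**, 144401 (2004).

[9] F. Luis *et al.*, Phys. Rev. Lett. **88**, 217205 (2002). See also arXiv:1103.4492 on the spread of relaxation times in Co arrays.

[10] A sharp cutoff passes the fraction $\phi=(2/\pi)\arctan x$ of a mode. With $x=\tan\vartheta$, the quantity $\phi/[(1-\phi)x]$ is the ratio of the values of $\vartheta/\sin\vartheta$ at $\vartheta$ and at $\pi/2-\vartheta$. It therefore lies in $[2/\pi,\pi/2]$. Consequently Eq. (6) also holds for $\int_\lambda^\infty S\,d\omega$, with $\kappa$ replaced by $\pi\kappa/2$ in Eq. (20).

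[11] C. Cammarota and G. Biroli, Proc. Natl. Acad. Sci. USA **109**, 8850 (2012).

[12] Z. Hashin and S. Shtrikman, J. Appl. Phys. **33**, 3125 (1962); M. Beran, Nuovo Cimento **38**, 771 (1965). For rigorous inequalities in kinetic Ising models, see B. I. Halperin, Phys. Rev. B **8**, 4437 (1973).

[13] A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008); R. Eldan, Probab. Theory Relat. Fields **176**, 737 (2020); A. El Alaoui and A. Montanari, arXiv:2109.00709.

[14] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[15] R. Holley and D. Stroock, J. Stat. Phys. **46**, 1159 (1987). The statement follows because $\mathrm{Var}f$ and $\|\Pi_if\|^2$ are minima of $\langle(f-g)^2\rangle$, over constants $g$ and over functions $g$ independent of $s_i$, respectively.

[16] Oscillation estimates of this kind go back to Dobrushin. See T. M. Liggett, *Interacting Particle Systems* (Springer, New York, 1985), Chap. I.
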